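\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Alpha}{\mathsf{alph}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\RR}[1]{\mathbf{R}_{#1}}
\newcommand{\LL}[1]{\mathbf{L}_{#1}}
\newcommand{\IR}[1]{\mathcal{I}^{R}_{#1}}
\newcommand{\IL}[1]{\mathcal{I}^{L}_{#1}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\Req}{\mathrel{\gR}}
\newcommand{\Leq}{\mathrel{\gL}}
\newcommand{\Jeq}{\mathrel{\gJ}}
\newcommand{\simK}{\sim_{\mathbf{K}}}
\newcommand{\simD}{\sim_{\mathbf{D}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that the $\FO^2$ alternation hierarchy is decidable}
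\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Kufleitner and Weil proved that a language of finite words is
  definable in two-variable first-order logic with $m$ blocks of
  quantifiers exactly when it is recognized by a monoid in the
  decidable class $\RR{m+1} \cap \LL{m+1}$. We give a short proof of
  both implications, starting from the definitions.

  The proof needs no characterization by rankers, no games, no block
  products and no categories. Simon's theorem on piecewise testable
  languages is not assumed either: it is the case $m=1$ of the same
  argument. We also obtain that quantifier depth $m|M|$ suffices,
  where $M$ is the recognizing monoid.
\end{abstract}

%%%%%%%%%%%%
\section{Introduction}

Definability in a logic over finite words can often be read off a
finite monoid. By the theorems of McNaughton and Papert~\cite{mp71}
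and of Sch\"utzenberger~\cite{sch65}, a regular language is definable
in first-order logic $\FO[{<}]$ precisely when its syntactic monoid is
aperiodic. Simon~\cite{sim75} matched the piecewise testable languages
with the $\gJ$-trivial monoids, and Th\'erien and Wilke~\cite{tw98}
matched the two-variable fragment $\FO^2[{<}]$ with the class
$\mathbf{DA}$.

The last two results concern the bottom and the union of a hierarchy,
whose level $\FO^2_m[{<}]$ allows $m$ nested blocks of quantifiers.
Weis and Immerman~\cite{wi09} described these levels by means of
rankers, and Straubing~\cite{str11} by means of iterated block
products. Decidability was established independently by Kufleitner
and Weil~\cite{kw12} and by Krebs and Straubing~\cite{ks12}. The
theorem of Kufleitner and Weil identifies $\FO^2_m[{<}]$ with the
class $\RR{m+1} \cap \LL{m+1}$ in the hierarchy of monoids studied
in~\cite{tw97,kw10}.

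The proofs known to us rest on a good deal of other theory. The one
in~\cite{kw12} uses Simon's theorem, the Weis--Immerman theorem, and
the description of $\RR{m}$ and $\LL{m}$ by condensed rankers
from~\cite{kwLMCS}; it quotes the implication from logic to algebra
from~\cite{kwLMCS} as well. Krebs and Straubing reach a different
algebraic criterion, using Simon's theorem, Straubing's theorem and
kernel categories. Later work proves more general results. Kufleitner
and Lauser~\cite{kl13} add the successor predicate, with Knast's
theorem as their base case. Fleischer, Kufleitner and
Lauser~\cite{fkl17} treat the half-levels with ordered block products.
Place~\cite{pla22} climbs both the logical and the algebraic hierarchy
by developing the theory of mixed polynomial closure.

In this paper we prove the theorem of Kufleitner and Weil from the
definitions and a few textbook facts, all listed in
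Section~\ref{sec:prelim}. Each implication is one induction on $m$.
To go from algebra to logic, we cut two logically equivalent words at
corresponding positions. Every resulting factor is delimited by a
formula with one quantifier block, so a single relativization handles
all factors, and a calculation in the monoid lets us exchange them. To
go from logic to algebra, we unfold the definition of $\RR{m+1}$ into
identities. These protect an identity of $\LL{m}$ by an idempotent on
the left only. However, that identity already ends with an idempotent,
and repeating it provides protection on the right at no cost. Between
the two idempotents, the innermost quantifier block sees nothing but
the current letter, so it can be removed. This observation replaces
the passage through rankers in~\cite{wi09,kwLMCS}.

Most of the ingredients have been used before, and our contribution is
to show that they suffice on their own. The cutting and substitution
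scheme is that of~\cite{kw12}, where it is credited to
Kl\'{\i}ma~\cite{kli11} and to Kufleitner and Lauser~\cite{kl11}.
The use of the join of two congruences also comes from~\cite{kw12}.
A uniform treatment of the factors, by condensed rankers, and an
exchange property like Lemma~\ref{lem:exchange} appear in the study of
the joins $\RR{m} \vee \LL{m}$ in~\cite{kl12}; the relation
$\preceq_{\mathbf{KD}}$ of Henriksson and Kufleitner~\cite{hk21} is
built on a similar property. For relativization, and for the encoding
of a quantifier block into the alphabet, see~\cite{str11,kl13}. Our
identities are a variant of those in~\cite{kl12} and follow a general
principle of Pin and Weil~\cite{pw96}. Whatever we need from these
sources is proved below.

%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Alphabets are finite, and so are all monoids except the free ones. The
set of letters occurring in $w \in A^*$ is $\Alpha(w)$. If $i$ is a
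position of $w$, then $w_{<i}$, $w_{\leq i}$, $w_{\geq i}$ and
$w_{>i}$ denote the corresponding prefixes and suffixes.

\subsection{Subwords}

A word $r = a_1 \cdots a_g$ is a \emph{subword} of $w$ if $w \in A^*
a_1 A^* \cdots a_g A^*$. Its \emph{leftmost occurrence} then consists
of the positions $i_1 < \cdots < i_g$, where $i_0 = 0$ and $i_j$ is the
first position after $i_{j-1}$ carrying $a_j$. The \emph{rightmost
occurrence} is defined symmetrically.

Let $\Sub_k(w)$ be the set of subwords of $w$ of length at most $k$.
Suppose that $e$ is an $n$-th power with $n \geq k$ and that
$\Alpha(w) \subseteq \Alpha(e)$. Then $e$, $ew$ and $we$ have the same
subwords of length at most $k$, namely all such words over
$\Alpha(e)$. Hence, for all words $p$ and $q$,
\begin{equation}\label{eq:absorb}
  \Sub_k(p\,ew\,q) = \Sub_k(p\,e\,q) = \Sub_k(p\,we\,q).
\end{equation}

The \emph{$k$-label} of a position $i$ of $w$ carrying the letter $a$
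is the triple $(\Sub_k(w_{<i}),\, a,\, \Sub_k(w_{>i}))$. Let $B_k$ be
the finite set of triples $(P,a,Q)$ in which $a \in A$ and $P,Q$ are
sets of words of length at most $k$. Writing the $k$-label at every
position of $w$ gives a word $\tau_k(w) \in B_k^*$.

\subsection{First-order logic}

Formulas are built from $\top$, $\bot$, $\mathbf{a}(x)$ and $x<y$ with
Boolean connectives and quantifiers over positions. As usual, we push
negations down to the atoms before looking at the quantifiers. A
formula is \emph{existential} if it has no quantifier $\forall$, and
\emph{universal} if it has no quantifier $\exists$.

Formulas of $\FO^2[{<}]$ use only the variables $x$ and $y$, and
$\theta(y)$ is obtained from $\theta(x)$ by swapping them. Such a
formula lies in $\FO^2_m[{<}]$ if, along each branch of its parse
tree, the quantifiers form at most $m$ maximal blocks of the same
kind. This class is closed under Boolean operations.

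We write $u \equiv_{m,n} v$ if $u$ and $v$ satisfy the same sentences
of $\FO^2_m[{<}]$ of quantifier depth at most $n$. In particular, $u
\equiv_{0,n} v$ always holds. Up to equivalence there are finitely
many such sentences, so a union of $\equiv_{m,n}$-classes is defined
by one of them. We also use the fact that first-order definable
languages are regular~\cite{mp71}.

\subsection{Algebra}

A morphism $\varphi\colon A^* \to M$, and with it the monoid $M$,
\emph{recognizes} $L$ if $L = \varphi^{-1}\varphi(L)$. The
\emph{syntactic morphism} of $L$ identifies $u$ and $v$ when $puq \in
L \Leftrightarrow pvq \in L$ for all words $p,q$. Its image, the
\emph{syntactic monoid}, recognizes $L$ and is a quotient of a
submonoid of every monoid recognizing $L$.

The idempotent power of $s \in M$ is written $s^\omega$. Green's
relations $s \Req t$, $s \Leq t$ and $s \Jeq t$ mean $sM = tM$, $Ms =
Mt$ and $MsM = MtM$, respectively, and $s <_{\gJ} t$ means $MsM
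\subsetneq MtM$. We recall three elementary facts~\cite{pin86}. If $ps
\Jeq p$, then $ps \Req p$, and dually. A monoid is $\gJ$-trivial (that
is, $\gJ$ is equality) exactly when it is $\gR$-trivial and
$\gL$-trivial. The last two properties are equivalent, in this order,
to the identities
\begin{equation}\label{eq:J}
  (xy)^\omega x = (xy)^\omega
  \qquad\text{and}\qquad
  y(xy)^\omega = (xy)^\omega .
\end{equation}

Put $s \simK t$ if every idempotent $e$ satisfies $es = et$ or $es, et
<_{\gJ} e$. The relation $\simD$ is the left-right dual, with $se$ and
$te$ in place of $es$ and $et$. Both are congruences, as one sees at
once from Lemma~\ref{lem:K}\,(c) below. Let $\RR{1} = \LL{1}$ be the
class of $\gJ$-trivial monoids, and let
\[
  \RR{m+1} = \{M \mid M/{\simK} \in \LL{m}\}, \qquad
  \LL{m+1} = \{M \mid M/{\simD} \in \RR{m}\}.
\]
These are the Mal'cev products of $\mathbf{K}$ with $\LL{m}$ and of
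$\mathbf{D}$ with $\RR{m}$, defined exactly as in~\cite{kw12}. The
lemmas on $\simK$ and $\gR$ below have left-right duals, which we use
freely.

\subsection{Identities for $\RR{m}$ and $\LL{m}$}

\begin{lemma}\label{lem:K}
  For $s,t \in M$, the following conditions are equivalent:
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $s \simK t$;
  \item $(sz)^\omega s = (sz)^\omega t$ and $(tz)^\omega t =
    (tz)^\omega s$ for all $z \in M$;
  \item $ps = pt$ for all $p \in M$ such that $p \Req ps$ or $p \Req
    pt$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each condition is symmetric in $s$ and $t$. The idempotent $e =
  (sz)^\omega$ satisfies $es \Req e$, so (a) implies (b). If $p = psz$,
  then $p = p(sz)^\omega$, so (b) implies (c). Finally, $es \Jeq e$
  gives $es \Req e$, so (c) implies (a).
\end{proof}

An \emph{$\omega$-term} is formed from variables by products and
$\omega$-powers. Let $\IR{1} = \IL{1}$ consist of the two
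identities~\eqref{eq:J}, and define
\begin{align*}
  \IR{m+1} &= \bigl\{\, (Sz)^\omega S = (Sz)^\omega T \;\bigm|\;
     S = T \text{ or } T = S \text{ is in } \IL{m} \,\bigr\},\\
  \IL{m+1} &= \bigl\{\, S(zS)^\omega = T(zS)^\omega \;\bigm|\;
     S = T \text{ or } T = S \text{ is in } \IR{m} \,\bigr\},
\end{align*}
where $z$ is a new variable. These sets are finite, and in each of
their identities the two sides have the same variables.

\begin{lemma}\label{lem:identities}
  A monoid is in $\RR{m}$ (resp.\ $\LL{m}$) if and only if it
  satisfies $\IR{m}$ (resp.\ $\IL{m}$). In particular, these classes
  are closed under submonoids and quotients.
\end{lemma}

\begin{proof}
  The case $m=1$ was recalled above. By Lemma~\ref{lem:K}\,(b), the
  monoid $M/{\simK}$ satisfies $\IL{m}$ exactly when $M$ satisfies
  $\IR{m+1}$. This statement and its dual give the induction step.
\end{proof}

%%%%%%%%%%%%
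\section{The logical levels are the intersection levels}

\begin{theorem}[Kufleitner and Weil~\cite{kw12}]\label{thm:main}
  Let $m \geq 1$. The languages definable in $\FO^2_m[{<}]$ are
  exactly those recognized by the monoids in $\RR{m+1} \cap \LL{m+1}$.
\end{theorem}

\begin{corollary}
  For each $m \geq 1$, definability of a regular language in
  $\FO^2_m[{<}]$ is decidable. It takes logarithmic space given the
  multiplication table of the syntactic monoid, and polynomial space
  given the minimal automaton. The least level containing a given
  $\FO^2[{<}]$-definable language is computable.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main} and Lemma~\ref{lem:identities}, it
  suffices to test the fixed finite set $\IR{m+1} \cup \IL{m+1}$ in
  the syntactic monoid. Doing so requires storing a bounded number of
  elements. Given a table, each element has logarithmic size. Given
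  the minimal automaton, the elements are maps on its states; a
  violating assignment can be guessed letter by letter, and Savitch's
  theorem applies. For the last claim, try $m = 1, 2, \ldots$ in turn.
\end{proof}

The theorem follows from the next two propositions. The first shows
that a language recognized by $M \in \RR{m+1} \cap \LL{m+1}$ is a
union of $\equiv_{m,m|M|}$-classes, and the second gives the converse
implication.

\begin{proposition}\label{prp:tologic}
  Let $m \geq 1$, let $M \in \RR{m+1} \cap \LL{m+1}$, and let
  $\varphi\colon A^* \to M$ be a morphism. If $u \equiv_{m,m|M|} v$,
  then $\varphi(u) = \varphi(v)$.
\end{proposition}

\begin{proposition}\label{prp:toalgebra}
  Let $m \geq 1$. The syntactic monoid of every
  $\FO^2_m[{<}]$-definable language is in $\RR{m+1} \cap \LL{m+1}$.
\end{proposition}

\subsection{Four lemmas}

The first two lemmas concern monoids. We begin with the familiar
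$\mathbf{DA}$ property of $\RR{m}$ and $\LL{m}$.

\begin{lemma}\label{lem:da}
  Let $M \in \RR{m} \cup \LL{m}$ and let $p,p',s \in M$ satisfy $p
  \Req p' \Req p's$. Then $pe = p$ and $ese = e$ for some idempotent
  $e$. In particular $pse = p$, and so $p \Req ps$.
\end{lemma}

\begin{proof}
  Write $p' = px$ and $p = p'sy$. Then $e = (xsy)^\omega$ satisfies
  $pe = p$. It remains to see that $ese = e$ for every idempotent $e
  \in MsM$, which we do by induction on $m$. Let $e = csd$. If $m =
  1$, then $e \Req ec \Req ecs$ gives $e = ec = ecs$, whence $es = e$.
  If $m \geq 2$ and, say, $M \in \RR{m}$, then $ese \simK e$ by the
  induction hypothesis for $M/{\simK}$. Since $e \Req e \cdot e$,
  Lemma~\ref{lem:K}\,(c) gives $e \cdot ese = e \cdot e$.
\end{proof}

Let $\approx$ be the transitive closure of ${\simK} \cup {\simD}$. It
is a congruence, and $M/{\approx}$ is a quotient of both $M/{\simK}$
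and $M/{\simD}$.

\begin{lemma}\label{lem:exchange}
  Let $M \in \RR{m} \cup \LL{m}$. If $s \approx t$, $p \Req ps$ and $q
  \Leq tq$, then $psq = ptq$.
\end{lemma}

\begin{proof}
  We first check that the condition $p \Req ps$ depends only on the
  $\approx$-class of $s$. Assume that it holds. If $s \simK s'$, then
  $ps' = ps$ by Lemma~\ref{lem:K}\,(c). If $s \simD s'$, take $e$ from
  Lemma~\ref{lem:da}, with $p' = p$. Then $se \Leq e$, so $s'e = se$
  by the dual of Lemma~\ref{lem:K}\,(c), and $ps'e = pse = p$. In both
  cases $p \Req ps'$. Dually, the condition $q \Leq tq$ depends only
  on the $\approx$-class of $t$.

  Now connect $s$ to $t$ by a chain of $\simK$-steps and
  $\simD$-steps. Every element $r$ of the chain satisfies both $p \Req
  pr$ and $q \Leq rq$. Hence a $\simK$-step does not change $pr$, and
  a $\simD$-step does not change $rq$. Neither changes $prq$.
\end{proof}

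The other two lemmas concern formulas. One adds a quantifier block and
the other removes one.

\begin{lemma}\label{lem:cut}
  Let $m,k \geq 1$, $n \geq 0$ and $u \equiv_{m,n+k} v$. Let $r$ be a
  subword of $u$ and $s$ a subword of $v$, both of length less than
  $k$. Then there are factorizations
  \[
    u = u_0 c_1 u_1 \cdots c_\ell u_\ell, \qquad
    v = v_0 c_1 v_1 \cdots c_\ell v_\ell \qquad (c_i \in A)
  \]
  such that $u_i \equiv_{m-1,n} v_i$ for all $i$, and such that in
  each word the displayed letters $c_i$ occupy the positions of the
  leftmost occurrence of $r$ and of the rightmost occurrence of $s$.
\end{lemma}

\begin{proof}
  Call the positions of the leftmost occurrence of $r = a_1 \cdots
  a_g$ \emph{red}, and those of the rightmost occurrence of $s$
  \emph{green}. Put $\theta_0 = \top$ and, for $1 \leq j \leq g$,
  \[
    \theta_j(x) = \exists y\,\bigl(y<x \wedge \mathbf{a}_j(y) \wedge
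      \theta_{j-1}(y)\bigr), \qquad
    \theta'_j(x) = \theta_j(x) \vee \bigl(\mathbf{a}_j(x) \wedge
      \theta_{j-1}(x)\bigr).
  \]
  In a word $w$, these formulas say that $a_1 \cdots a_j$ is a subword
  of $w_{<x}$ and of $w_{\leq x}$, respectively. The sentences
  $\exists x\, \theta'_j(x)$ show that $r$ is a subword of $v$ too,
  and by symmetry $s$ is a subword of $u$. If $\rho$ is the $j$-th red
  position, then $\theta_j$ and $\theta'_j$ express $x > \rho$ and $x
  \geq \rho$. Symmetric formulas express $x < \gamma$ and $x \leq
  \gamma$ for each green position $\gamma$. All these formulas are
  existential, have depth less than $k$, and are the same for $u$ and
  for $v$.

  The comparisons $\rho < \gamma$ and $\rho \leq \gamma$ are expressed
  by the existential sentences
  \[
    \exists x\,(x \geq \rho \wedge x < \gamma)
    \qquad\text{and}\qquad
    \exists x\,(x \geq \rho \wedge x \leq \gamma)
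  \]
  of depth at most $k$. So the red and green positions interleave, and
  coincide, in the same way in $u$ as in $v$. Cutting at these
  positions gives the two factorizations.

  Fix $i$. Lying strictly to one side of a given coloured position is
  expressed by one of the formulas above or by its negation. Hence a
  single formula $\delta(x) \in \FO^2_1[{<}]$ of depth less than $k$
  defines the positions of $u_i$ in $u$ and those of $v_i$ in $v$.
  Take a sentence of $\FO^2_{m-1}[{<}]$ of depth at most $n$, and
  relativize it: replace each $\exists x\,\xi$ by $\exists
  x\,(\delta(x) \wedge \xi)$ and each $\forall x\,\xi$ by $\forall
  x\,(\neg\delta(x) \vee \xi)$, and likewise for $y$. A branch of the
  new parse tree enters at most one copy of $\delta$ or $\neg\delta$,
  so the new sentence has at most $m$ blocks and depth at most $n+k$.
  It holds in $u$ (resp.\ $v$) exactly when the original one holds in
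  $u_i$ (resp.\ $v_i$). Thus $u_i \equiv_{m-1,n} v_i$.
\end{proof}

\begin{lemma}\label{lem:peel}
  Let $L$ be defined by a sentence of $\FO^2_m[{<}]$ with at most $k$
  quantifiers. If $m = 1$, then whether $w \in L$ depends only on
  $\Sub_k(w)$. If $m \geq 2$, then $L = \tau_k^{-1}(L')$ for some
  $\FO^2_{m-1}[{<}]$-definable language $L' \subseteq B_k^*$.
\end{lemma}

\begin{proof}
  Consider an existential formula with at most $k$ quantifiers. If it
  is true, then it stays true when we insert positions, and also when
  we delete all positions except the values of its free variables and
  at most $k$ suitable witnesses. Hence the truth of such a sentence
  in $w$ depends only on $\Sub_k(w)$, and the truth of such a formula
  $\theta(x)$ depends only on the $k$-label of $x$. By negation, the
  same holds for universal formulas. This settles the case $m = 1$.

  Let $m \geq 2$, and call a quantifier \emph{deep} if it lies in the
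  $m$-th block of the branch leading to it. Let $\theta$ be a maximal
  subformula beginning with a deep quantifier. It is existential or
  universal, since there is no further block. It has at most one free
  variable, say $x$, since it binds one of the two. (If it has none,
  let $x$ be the variable of an enclosing quantifier, which exists as
  $m \geq 2$.) So $\theta$ can be replaced by a disjunction of
  predicates $\mathbf{b}(x)$ with $b \in B_k$. Do this for every such
  $\theta$, and rewrite the remaining letter predicates over $B_k$ in
  the same way. No deep quantifier is left, and the resulting sentence
  holds in $\tau_k(w)$ exactly when $w \in L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:tologic}}

We use induction on $m$. Let $k = |M|$ and $u \equiv_{m,mk} v$. A
position $i$ of $u$ is an \emph{$\gR$-drop} if $\varphi(u_{<i})$ and
$\varphi(u_{\leq i})$ are not $\gR$-equivalent. The right ideal
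generated by the image of the prefix shrinks at each $\gR$-drop, so
the $\gR$-drops spell a word $r$ of length less than $k$.

They form the leftmost occurrence of $r$ in $u$. Indeed, suppose that
an $\gR$-drop $i$ carries the same letter $a$ as a position $j < i$,
and that none of $j, \ldots, i-1$ is an $\gR$-drop. Then
$\varphi(u_{<i}) \Req \varphi(u_{<j}) \Req \varphi(u_{<j})\varphi(a)$,
and Lemma~\ref{lem:da} shows that $i$ is not an $\gR$-drop after all.
Dually, the \emph{$\gL$-drops} of $v$, that is, the positions $i$ for
which $\varphi(v_{>i})$ and $\varphi(v_{\geq i})$ are not
$\gL$-equivalent, form the rightmost occurrence in $v$ of a word $s$
of length less than $k$.

Factor $u$ and $v$ by Lemma~\ref{lem:cut}, with $n = (m-1)k$. For $0
\leq i \leq \ell$ put
\[
  p_i = \varphi(u_0 c_1 \cdots u_{i-1} c_i), \qquad
  q_i = \varphi(c_{i+1} v_{i+1} \cdots c_\ell v_\ell),
\]
so that $p_0 = q_\ell = 1$. There is no $\gR$-drop of $u$ inside $u_i$
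and no $\gL$-drop of $v$ inside $v_i$. Therefore $p_i \Req p_i
\varphi(u_i)$ and $q_i \Leq \varphi(v_i) q_i$. We claim that
\begin{equation}\label{eq:swap}
  p_i\, \varphi(u_i)\, q_i = p_i\, \varphi(v_i)\, q_i .
\end{equation}

If $m = 1$, then setting $z = 1$ in $\IR{2}$ and $\IL{2}$ yields the
identities~\eqref{eq:J}. So $M$ is $\gR$-trivial and $\gL$-trivial,
and both sides of~\eqref{eq:swap} equal $p_i q_i$.

If $m \geq 2$, then $M/{\approx}$ is a quotient of $M/{\simK} \in
\LL{m}$ and of $M/{\simD} \in \RR{m}$. By Lemma~\ref{lem:identities}
it lies in $\RR{m} \cap \LL{m}$, and it has at most $k$ elements.
Since $u_i \equiv_{m-1,(m-1)k} v_i$, the induction hypothesis gives
$\varphi(u_i) \approx \varphi(v_i)$. Now~\eqref{eq:swap} is
Lemma~\ref{lem:exchange}.

By~\eqref{eq:swap}, we may replace $v_0, \ldots, v_\ell$ by $u_0,
\ldots, u_\ell$, one at a time from left to right, without changing
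the image under $\varphi$. This turns $v$ into $u$, so $\varphi(u) =
\varphi(v)$. \qed

\subsection{Proof of Proposition~\ref{prp:toalgebra}}

We use induction on $m$, for all alphabets at once. Let $L \subseteq
A^*$ be definable in $\FO^2_m[{<}]$, with syntactic morphism
$\varphi\colon A^* \to M$, and take $k$ as in Lemma~\ref{lem:peel}. If
$m \geq 2$, let $\psi\colon B_k^* \to N$ be the syntactic morphism of
the language $L'$ given by that lemma. Then $N \in \RR{m} \cap \LL{m}$
by induction. Choose a positive integer $n \geq k$ such that all
$n$-th powers are idempotent in $M$ and, if $m \geq 2$, in $N$.

By symmetry and Lemma~\ref{lem:identities}, it suffices to verify in
$M$ an arbitrary identity $(Sz)^\omega S = (Sz)^\omega T$ of
$\IR{m+1}$, where $S$ and $T$ are the two sides of an identity of
$\IL{m}$. Assign elements of $M$ to the variables and choose a word
representing each. Reading $\omega$ as $n$ turns $S$, $T$ and
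$(Sz)^\omega$ into words $s$, $t$ and $e$. Here $e$ is an $n$-th power
and $\Alpha(s) = \Alpha(t) \subseteq \Alpha(e)$. We must prove that
$\varphi(es) = \varphi(et)$.

If $m = 1$, then $\Sub_k(pesq) = \Sub_k(petq)$ for all words $p,q$
by~\eqref{eq:absorb}, and Lemma~\ref{lem:peel} gives $\varphi(es) =
\varphi(et)$.

Let $m \geq 2$. By the definition of $\IL{m}$, the terms $S$ and $T$
end with a common $\omega$-power which contains all their variables.
So $s$ and $t$ end with a common $n$-th power $f$ such that $\Alpha(f)
= \Alpha(s)$. As $\varphi(f)$ is idempotent, we have
\begin{equation}\label{eq:repeat}
  \varphi(es) = \varphi(esf), \qquad \varphi(et) = \varphi(etf).
\end{equation}
Fix words $p$ and $q$, and consider the $k$-labels in $pe \cdot w
\cdot fq$ for $w \in \{s,t\}$. Apply~\eqref{eq:absorb} to $e$ and to
$f$. A position in $pe$ has the same label as in $pe \cdot fq$,
because $f$ absorbs $w$. The same holds for a position in $fq$,
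because $e$ absorbs $w$. A position in $w$ carrying the letter $a$ has
the label
\[
  h(a) = \bigl(\Sub_k(pe),\, a,\, \Sub_k(fq)\bigr),
\]
because $e$ and $f$ absorb the parts of $w$ to its left and to its
right. Extending $h$ to a morphism $A^* \to B_k^*$, we obtain words
$\alpha, \beta \in B_k^*$ with
\[
  \tau_k(pesfq) = \alpha\, h(s)\, \beta, \qquad
  \tau_k(petfq) = \alpha\, h(t)\, \beta .
\]
Since $\psi \circ h$ is a morphism, $\psi(h(s))$ and $\psi(h(t))$ are
the values of $S$ and $T$ under one and the same assignment in $N$.
They are equal because $N \in \LL{m}$. Hence $\alpha h(s) \beta \in
L'$ if and only if $\alpha h(t) \beta \in L'$, that is, $pesfq \in L$
if and only if $petfq \in L$. As $p$ and $q$ were arbitrary,
$\varphi(esf) = \varphi(etf)$, and~\eqref{eq:repeat} completes the
proof. \qed

\begin{remark}
  A language is piecewise testable if, for some $k$, membership of $w$
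  depends only on $\Sub_k(w)$. By Lemma~\ref{lem:peel} and the
  formulas $\theta'_j$, these are the languages definable in
  $\FO^2_1[{<}]$. Moreover, $\RR{2} \cap \LL{2}$ is the class of
  $\gJ$-trivial monoids, since $\IR{2} \cup \IL{2}$ is equivalent
  to~\eqref{eq:J}. So the case $m = 1$ of Theorem~\ref{thm:main} is
  Simon's theorem. In that case our proof of
  Proposition~\ref{prp:tologic} is essentially
  Kl\'{\i}ma's~\cite{kli11}.
\end{remark}

%%%%%%%%%%%%
\section{Conclusion}

The correspondence between $\FO^2_m[{<}]$ and $\RR{m+1} \cap \LL{m+1}$
comes down to two operations on formulas: relativizing to a factor
adds one quantifier block, and recording subwords in the alphabet
removes one. Each operation meets the definition of $\RR{m+1}$ and
$\LL{m+1}$ directly, so no intermediate description of either
hierarchy is required.

The proof also bounds the formulas it produces. A language definable
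in $\FO^2_m[{<}]$, with syntactic monoid $M$, has a definition with
$m$ quantifier blocks and depth at most $m|M|$. We have not
investigated whether the factor $m$ in this bound is necessary.

\end{document}
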